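\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\title{On convexly orderable theories and strong types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\leng}{\mathrm{lg}}
\newcommand{\Mon}{\mathfrak{C}}
\newcommand{\TT}{\mathbb{T}}

\begin{document}

\begin{abstract}
We construct a convexly orderable theory that is not interpretable in any weakly VC-minimal theory. It has a finite language, is distal, and has low VC-density. This answers negatively the questions of Guingona and Laskowski on whether convexly orderable theories are reducts of VC-minimal ones, and on whether convex orderability, dp-minimality or low VC-density implies weak VC-minimality. The obstruction is a connected Galois group that no dependent expansion can remove. We show that such groups do not occur in weakly VC-minimal theories: there, over any set containing an element of the home sort, Lascar strong types are Shelah strong types and forking equals dividing.
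\end{abstract}

\maketitle

\section{Introduction}\label{Section_intro}

Guingona and Laskowski \cite{GL} proposed convex orderability as a substitute for Adler's VC-minimality \cite{Adler} that is preserved by reducts. They proved that every VC-minimal theory is convexly orderable, and asked whether the new class is exactly the closure of the old one under reducts. They also asked whether any of convex orderability, dp-minimality and low VC-density implies their notion of weak VC-minimality. Examples separating convex orderability from VC-minimality are known, such as the dense cyclic order \cite[Example 1.3]{GL} and an example of Flenner and Guingona \cite{FG} that is not VC-minimal even with parameters. Both are reducts of VC-minimal theories. We answer all of these questions negatively with a single theory, whose failure survives naming parameters, expanding the language, and replacing reducts by interpretations.

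In Section \ref{Section_Bundle}, we define this theory $T_\circ$. It describes a bundle of circles over a real closed field, on which the integer Heisenberg group acts. In Section \ref{Section_Strong}, we prove two theorems on strong types. The first says that in a weakly VC-minimal theory, Lascar and Shelah strong types agree over every set that contains an element of the home sort. The second says that in any dependent theory interpreting $T_\circ$, they disagree over some extension of any given set. As a further consequence, $T_\circ$ is a distal, dp-minimal theory with no dependent Skolemization.

Several ingredients have precedents. That a circle with rotations produces a connected Galois group goes back to Poizat; see \cite{LP, CLPZ}. In that example the group disappears when a point is named. Hrushovski and Pillay \cite{HP} studied invariant extensions and strong types in o-minimal and C-minimal theories, and Cotter and Starchenko \cite{CS} studied forking in VC-minimal theories. Theorem \ref{Thm_WVC} is in the same line. Lemma \ref{Lem_Field}, on translations of dependent fields, can be deduced from known results on connected components and $f$-generic types \cite{KSW, HP}; we give a direct proof. In characteristic $p$, it yields the known fact that the Artin--Schreier map has no definable section in a dependent theory, so that a \emph{finite} Galois group can be impossible to remove. Our example does this for a connected group. The commutator calculation that makes it work is the classical one for theta groups \cite{Mumford}.

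Two other questions from \cite{GL} are not settled here. On cell decomposition for convexly orderable theories, we have only a partial negative answer (Corollary \ref{Cor_Expansions}). We do not treat the VC-density of general VC-minimal theories, for which see \cite{Guingona, BP}.

Throughout, $T$ is a complete one-sorted theory with monster model $\Mon$. Formulas have no parameters unless these are displayed, while definable sets may have parameters. The letters $A$ and $B$ denote small subsets of $\Mon^{\eq}$, and an element of $\Mon$ itself is called \emph{real}. Interpretations may use parameters. Numbered references to \cite{GL} follow the arXiv version.

Two tuples have the same \emph{strong type} over $A$ if they have the same type over $\acl^{\eq}(A)$. They have the same \emph{Kim--Pillay type} over $A$ if they are equivalent under every bounded equivalence relation that is type-definable over $A$. They have the same \emph{Lascar type} over $A$ if this holds for every bounded $A$-invariant equivalence relation. Each of these conditions implies the one before it. The set $A$ is an \emph{extension base} if no type over $A$ forks over $A$.

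A family of subsets of a set has \emph{independence dimension $\le 1$} if, for any two members $X$ and $Y$, one of $X \cap Y$, $X - Y$, $Y - X$ and the complement of $X \cup Y$ is empty. A formula $\psi(x; \overline{y})$ has independence dimension $\le 1$ if the family of its instances does.

\begin{defn}[\cite{Adler, GL}]\label{Defn_Notions}
Let $x$ be a single variable.
\begin{itemize}
 \item [(i)] $T$ is \emph{weakly VC-minimal} if every definable subset of $\Mon$ is a boolean combination of instances of formulas $\psi(x; \overline{y})$, each of independence dimension $\le 1$. It is \emph{VC-minimal} if the formulas can be taken from a fixed set whose instances jointly have independence dimension $\le 1$.
 \item [(ii)] $T$ is \emph{convexly orderable} if some model carries a linear order, not necessarily definable, such that for each $\varphi(x; \overline{y})$ there is a finite bound on the number of convex components of its instances. By \cite[Proposition 2.3]{GL}, every model then carries such an order.
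 \item [(iii)] $T$ has \emph{low VC-density} if, for each $\varphi(\overline{x}; \overline{y})$, the number of $\varphi$-types over a set of $n \ge 1$ parameter tuples is $O(n^{\leng(\overline{x})})$.
\end{itemize}
\end{defn}

Weakly o-minimal theories, strongly minimal theories and $\mathrm{ACVF}$ are VC-minimal \cite{Adler}. Convexly orderable theories are dp-minimal \cite[Corollary 2.9]{GL}. Weakly VC-minimal theories are dependent, and may have arbitrarily large dp-rank \cite[Section 3.1]{GL}. Our main result is the following.

\begin{thm}\label{Thm_Main}
There is a complete theory $T_\circ$ in a finite language such that:
\begin{itemize}
 \item [(i)] $T_\circ$ is convexly orderable, distal, and of low VC-density;
 \item [(ii)] $T_\circ$ is not interpretable in any weakly VC-minimal theory.
\end{itemize}
In particular, $T_\circ$ is not a reduct of a VC-minimal theory.
\end{thm}

\section{A Convexly Orderable Circle Bundle}\label{Section_Bundle}

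Let $\alpha = \sqrt{2}$ and $\TT = \mathbb{R} / \mathbb{Z}$. We also write $\alpha$ for its image in $\TT$.

\begin{defn}\label{Defn_Bundle}
Let $K = \mathbb{R}$ and $P = \mathbb{R} \times \TT$. For $a \in K$, call $P_a = \{ a \} \times \TT$ the \emph{fiber} over $a$. Let $M$ be the structure with universe $K \sqcup P$ and with symbols for the following:
\begin{itemize}
 \item [(i)] the set $P$, and the graphs of addition and multiplication on $K$;
 \item [(ii)] the graph of the map $\pi : M \to K$ that is the identity on $K$ and sends $P_a$ to $a$;
 \item [(iii)] the relation $R(m_0, m_1, m_2)$, which holds when $m_0, m_1, m_2$ are distinct points of one fiber in counterclockwise order;
 \item [(iv)] the graphs of the permutations of $P$ given by
 \[
  s(a, u) = (a + 1, u), \qquad t(a, u) = (a + \alpha, u + a \alpha).
 \]
\end{itemize}
Let $T_\circ = \Th(M)$.
\end{defn}

Put $z(a, u) = (a, u + \alpha)$. Then $z$ commutes with $s$ and $t$, and
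\begin{equation}\label{Eq_Heisenberg}
 t s = z s t.
\end{equation}
Let $H$ be the group generated by $s$ and $t$. Each $g \in H$ has the form $s^i t^j z^l$. It maps $P_a$ onto $P_{a + h(g)}$ by a rotation, where $h(g) = i + j \alpha$. So $H$ preserves $R$. Since $\alpha$ is irrational, $h(g) = 0$ only when $g$ is a power of $z$. Note that each $g \in H$ and each $h(g) \in K$ is definable without parameters.

\begin{thm}\label{Thm_Tame}
The theory $T_\circ$ is convexly orderable, distal, and of low VC-density.
\end{thm}

The proof rests on a description of the definable sets. We agree that an equality or an instance of $R$ involving a term $g y$, for $g \in H$, is false unless $y \in P$. Call a formula \emph{basic} if it has one of the forms
\[
 P(y_0), \qquad \psi(\pi y_0, \dots, \pi y_{n-1}), \qquad y_0 = g y_1, \qquad R(g_0 y_0, g_1 y_1, g_2 y_2),
\]
where $\psi$ is any formula of the language of rings interpreted in $K$, the elements $g$ and $g_i$ lie in $H$, and the variables need not be distinct.

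\begin{lem}\label{Lem_Normal}
In $M$, every basic formula $\varphi(x; \overline{y})$ is equivalent to a boolean combination of formulas of the following kinds:
\begin{itemize}
 \item [(a)] $P(x)$;
 \item [(b)] $\psi(\pi x, \pi \overline{y})$, with $\psi$ a formula of the language of rings;
 \item [(c)] $x = e$ and $R(e, x, e')$, where $e$ and $e'$ are terms of the form $g y_i$;
 \item [(d)] basic formulas in $\overline{y}$ alone.
\end{itemize}
\end{lem}

\begin{proof}
The formulas $x = g x$ and $R(g_0 x, g_1 x, g_2 x)$ have constant truth value on $P$. Indeed, the first is false unless $g$ is the identity. The second is false unless the $g_i$ differ by powers of $z$, and then its truth depends only on these powers.

The formula $y_i = g x$ is equivalent to $x = g^{-1} y_i$. An instance of $R$ in which $x$ occurs once has kind (c) after we permute its arguments cyclically and apply an element of $H$.

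An instance of $R$ in which $x$ occurs twice can be written as $R(g x, g' x, e)$. It is false unless $g' = z^n g$ for some $n \neq 0$. In that case we use the identity
\[
 R(w, z^n w, e) \iff R(e, w, z^{-n} e),
\]
which holds because $z^n$ is a rotation. It shows that our formula is equivalent to $R(g^{-1} e, x, g^{-1} z^{-n} e)$.
\end{proof}

Suppose $\varphi(x; \overline{y})$ is written as a boolean combination of formulas of kinds (a)--(d), and let $E$ be the finite set of terms $e, e'$ that occur in its formulas of kind (c). The values in $P$ of these terms at a tuple $\overline{b}$ are the \emph{endpoints} of $\overline{b}$. We will use two observations. On an arc of a fiber that contains no endpoint of $\overline{b}$, the truth value of $\varphi(x; \overline{b})$ is constant. On $K$, and on any fiber that contains no endpoint of $\overline{b}$, all the formulas of kind (c) are false.

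\begin{prop}\label{Prop_QE}
In $M$, every formula is equivalent to a boolean combination of basic formulas.
\end{prop}

\begin{proof}
This is clear for atomic formulas. So let $\varphi(x; \overline{y})$ be a boolean combination of formulas of kinds (a)--(d), and consider $\exists x \, \varphi$.

For $e \in E$, let $\varphi_e(\overline{y})$ say that $e$ has a value in $P$ at which $\varphi$ holds. Let $\varphi_e^+(\overline{y})$ say that $e$ has a value in $P$ and that $\varphi$ holds throughout some nonempty open arc beginning there. Since $\pi(g y_i) = \pi y_i + h(g)$, the formula $\varphi_e$ is a boolean combination of basic formulas. The same is true of $\varphi_e^+$. To see this, note that for $x$ immediately after $e$, we have $\pi x = \pi e$, each $x = e'$ is false, and $R(e', x, e'')$ holds exactly when either $R(e', e, e'')$ holds, or $e' = e$ and $e''$ is another point of the same fiber.

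Now delete the formulas of kind (c) from $\varphi$ by declaring them false, and replace $\pi x$ by a variable $v$ ranging over $K$. Call the result $\varphi^K(v; \overline{y})$ or $\varphi^P(v; \overline{y})$, according as $P(x)$ is declared false or true. By the two observations above, $\exists x \, \varphi$ is equivalent to the disjunction of all the $\varphi_e$ and $\varphi_e^+$ together with
\[
 \exists v \, \varphi^K(v; \overline{y}) \qquad \text{and} \qquad \exists v \left( \varphi^P(v; \overline{y}) \wedge \text{no endpoint of $\overline{y}$ lies in $P_v$} \right).
\]
Split into cases according to the truth values of the formulas of kind (d) and of the formulas $P(y_i)$. In each case, the last two formulas become formulas of the language of rings in $\pi \overline{y}$, and these are basic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Tame}]
Fix $\varphi(x; \overline{y})$. By Proposition \ref{Prop_QE} and Lemma \ref{Lem_Normal}, we may take it to be a boolean combination of formulas of kinds (a)--(d).

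\smallskip
\noindent \textbf{Convex orderability.} Order $M$ by putting $K$ first, in its usual order, and then $P$, ordered lexicographically as $\mathbb{R} \times [0,1)$. The set $P$ is convex. By o-minimality of $K$, an instance of a formula of kind (b) has boundedly many convex components. An instance of a formula of kind (c) is empty, a point, or an arc in one fiber, so it has at most two components. Hence the instances of $\varphi$ have boundedly many components.

\smallskip
\noindent \textbf{Low VC-density.} We use the following criterion \cite[Theorem 3.13]{GL}. Suppose that for each $\varphi(x; \overline{y})$ with $x$ a single variable there are finitely many formulas $\chi(\overline{y}; \overline{w})$ such that every $\varphi$-type over a finite nonempty set $D$ of tuples is defined by $\chi(\overline{y}; \overline{c})$, for one of these $\chi$ and a single $\overline{c} \in D$. Then the theory has low VC-density. For fixed formulas $\chi$, the hypothesis is a first-order statement for each size of $D$, so it suffices to check it in $M$.

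Fix $D$ and $m \in M$. Suppose first that $m \in P$ and that the fiber of $m$ contains an endpoint of some tuple in $D$. Among such endpoints, take the one that is equal to $m$ or comes last before $m$ in the cyclic order. It is the value $e(\overline{c})$ of some $e \in E$ at some $\overline{c} \in D$. If it equals $m$, then $\varphi(e(\overline{c}); \overline{y})$ defines the $\varphi$-type of $m$ over $D$. If not, this type is defined by the formula saying that $\varphi(x; \overline{y})$ holds throughout some nonempty open arc beginning at $e(\overline{c})$.

Otherwise, on $D$ the formula $\varphi(m; \overline{y})$ agrees with $\varphi^K(\pi m; \overline{y})$ or with $\varphi^P(\pi m; \overline{y})$. For each $\overline{b}$, the subsets of $K$ defined by these two formulas have boundedly many boundary points, uniformly definable from $\overline{b}$. Let $v_0$ be the largest boundary point $\le \pi m$ that arises from a tuple $\overline{c} \in D$. The truth values at $\pi m$ are those at $v_0$, or those immediately to the right of $v_0$. If there is no such $v_0$, they are those near $-\infty$. In all cases the type is defined from one tuple of $D$, by a formula from a finite list that depends only on $\varphi$.

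\smallskip
\noindent \textbf{Distality.} A dp-minimal theory with no unrealized generically stable type is distal \cite[Corollary 2.30]{Simon}. Such a type would give a nonconstant, totally indiscernible sequence of elements. If the images of these elements under $\pi$ are distinct, the order of $K$ contradicts total indiscernibility. If the images are equal, the elements lie in one fiber, and $R$ gives the contradiction.
\end{proof}

\begin{rem}\label{Rem_Trace}
Embed $M$ in $\mathbb{R}^3$ by sending $a \in K$ to $(a, -1, -1)$ and $(a, u) \in P$ to $(a, a\alpha, u)$, with the last two coordinates reduced to $[0,1)$. In these coordinates $s$ and $t$ are restrictions of the semialgebraic maps
\[
 (a, v, u) \mapsto (a + 1, v + \alpha, u) \qquad \text{and} \qquad (a, v, u) \mapsto (a + \alpha, v, u + v),
\]
where the last two coordinates are taken modulo $1$. By Proposition \ref{Prop_QE}, every definable set in $M$ is therefore the trace of a semialgebraic set. So each finite configuration in $M$ already occurs in the real field, and the obstruction in Theorem \ref{Thm_Main} has to be of a different kind.
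\end{rem}

For $m, m'$ in the same fiber of $M$, let $\theta(m, m') \in \TT$ be the second coordinate of $m'$ minus that of $m$. Any $N \models T_\circ$ embeds elementarily in an ultrapower of $M$. We extend $\theta$ to $N$ by taking limits along the ultrafilter.

\begin{lem}\label{Lem_Theta}
Let $N \models T_\circ$, and let $m, m', m''$ lie in one fiber of $N$.
\begin{itemize}
 \item [(i)] $\theta(m, m') + \theta(m', m'') = \theta(m, m'')$ and $\theta(m, z m) = \alpha$.
 \item [(ii)] $\theta(g m, g m') = \theta(m, m')$ for all $g \in H$.
 \item [(iii)] For closed $F \subseteq \TT$, the condition $\theta(x, y) \in F$ is type-definable over $\emptyset$. In particular, $\theta$ does not depend on the embedding and is preserved by automorphisms of $N$.
\end{itemize}
\end{lem}

\begin{proof}
The identities in (i) and (ii) hold in $M$ and pass to limits. For (iii), let $I_{ij}$ be the open counterclockwise arc from $i\alpha$ to $j\alpha$, where $i \neq j$ are integers. These arcs form a basis of $\TT$. In $M$, the formula $R(z^i x, y, z^j x)$ says that $\theta(x, y) \in I_{ij}$. So in $N$ it is implied by $\theta(x, y) \in I_{ij}$, and it implies $\theta(x, y) \in \overline{I_{ij}}$. Hence $\theta(x, y) \in F$ if and only if $R(z^i x, y, z^j x)$ fails whenever $\overline{I_{ij}} \cap F = \emptyset$.
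\end{proof}

\section{Strong Types}\label{Section_Strong}

We now compare strong types in two classes of theories: those that are weakly VC-minimal, and those that are dependent and interpret $T_\circ$. The results will show that the classes are disjoint.

\subsection{Weakly VC-Minimal Theories}\label{Subsection_WVC}

\begin{thm}\label{Thm_WVC}
Suppose that $T$ is weakly VC-minimal and that $A \subseteq \Mon^{\eq}$ contains a real element. Then:
\begin{itemize}
 \item [(i)] $A$ is an extension base, and forking equals dividing over $A$;
 \item [(ii)] finite tuples from $\Mon^{\eq}$ with the same strong type over $A$ have the same Lascar type over $A$.
\end{itemize}
\end{thm}

Weak VC-minimality is used, beyond dependence, only in the next lemma. Say that a set $Z \subseteq S_1(\Mon)$ of global types \emph{decides} a definable set $X$ if $X$ belongs to all of the types in $Z$ or to none of them.

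\begin{lem}\label{Lem_Decide}
Let $T$ be weakly VC-minimal, let $c \in \Mon$, and let $G$ be a subgroup of $\Aut(\Mon / c)$. Let $Z \subseteq S_1(\Mon)$ be nonempty, closed and $G$-invariant. Given finitely many definable subsets of $\Mon$, there are a subgroup $G' \le G$ of finite index and a nonempty closed $G'$-invariant set $Z' \subseteq Z$ that decides each of them.
\end{lem}

\begin{proof}
We can apply the lemma repeatedly, so it suffices to decide one instance $X$ of a formula $\psi(x; \overline{y})$ of independence dimension $\le 1$. Call a set a \emph{ball} if it omits $c$ and is an instance of $\psi$ or the complement of one. Replacing $X$ by its complement if necessary, we may assume that $X$ is a ball. The family of balls is $G$-invariant. Two balls never cover $\Mon$, so they are nested or disjoint.

Each ball determines a clopen subset of $Z$. Let $\mathcal{D}$ be the family of these subsets, with $\emptyset$ and $Z$ removed. Let $[X]$ be the subset determined by $X$. If $[X] \notin \mathcal{D}$, then $Z$ already decides $X$. If $[X] \in \mathcal{D}$ and $\bigcup \mathcal{D} \neq Z$, take $G' = G$ and $Z' = Z - \bigcup \mathcal{D}$.

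In the remaining case, compactness gives a partition of $Z$ into finitely many sets $D_0, \dots, D_{n-1} \in \mathcal{D}$. Any member of $\mathcal{D}$ is either contained in some $D_i$ or is a union of some of the $D_i$. It follows that every member of $\mathcal{D}$ lies in a maximal one, and that the maximal members form a finite partition of $Z$. This partition has at least two parts, since $Z \notin \mathcal{D}$, and $G$ permutes the parts. One part contains $[X]$. Let $Z'$ be any other part, and let $G'$ be its stabilizer.
\end{proof}

We need two standard facts. For the first, let $\Gal(A)$ be the quotient of $\Aut(\Mon / A)$ by the group of automorphisms that fix all Kim--Pillay types over $A$, and let $\rho$ be the quotient map.

\begin{fact}[\cite{LP, CLPZ}]\label{Fact_Galois}
$\Gal(A)$ is a compact Hausdorff group with the following properties.
\begin{itemize}
 \item [(i)] Let $\overline{n}$ enumerate a small model $N$ with $A \subseteq N^{\eq}$. Then $\rho(\sigma)$ depends only on $\tp(\sigma \overline{n} / N)$, and it is a continuous function of this type.
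 \item [(ii)] The identity component of $\Gal(A)$ is $\rho(\Aut(\Mon / \acl^{\eq}(A)))$.
\end{itemize}
\end{fact}

\begin{fact}[\cite{CK, HP, BC}]\label{Fact_Extension}
If $T$ is dependent and $A$ is an extension base, then forking equals dividing over $A$, and Lascar types over $A$ coincide with Kim--Pillay types over $A$.
\end{fact}

\begin{proof}[Proof of Theorem \ref{Thm_WVC}]
(i) Suppose that some $p \in S_1(A)$ implies a finite disjunction of formulas that divide over $A$. Apply Lemma \ref{Lem_Decide} to $G = \Aut(\Mon / A)$, the set $Z$ of global extensions of $p$, and these formulas. One of the formulas, say $\varphi(x; \overline{b})$, then belongs to every type in $Z'$. Choose $\sigma_j \in G$, for $j < \omega$, and $k < \omega$ so that $\{ \varphi(x; \sigma_j \overline{b}) : j < \omega \}$ is $k$-inconsistent. Infinitely many $\sigma_j$ lie in one coset $\sigma G'$. For these $j$, the formula $\varphi(x; \sigma_j \overline{b})$ belongs to every type in $\sigma_j Z' = \sigma Z'$. This is a contradiction.

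So no $1$-type over $A$ forks over $A$, and the same holds for every superset of $A$. By left transitivity of nonforking, it holds for types of finite real tuples, and hence for imaginaries. The statement about dividing follows from Fact \ref{Fact_Extension}.

(ii) Let $\Gamma$ be the identity component of $\Gal(A)$. For $B \supseteq \acl^{\eq}(A)$, put $\Gamma_B = \rho(\Aut(\Mon / B))$. Applying Fact \ref{Fact_Galois}(i) to a model containing $B$, we see that $\Gamma_B$ is a closed subgroup of $\Gamma$.

\smallskip
\noindent \textbf{Claim.} If $\Gamma_B = \Gamma$ and $a \in \Mon$, then $\Gamma_{Ba} = \Gamma$.

\smallskip
\noindent \textit{Proof of Claim.} Let $G = \Aut(\Mon / B)$ and $\Lambda = \Gamma_{Ba}$, and suppose that $\Lambda \neq \Gamma$. Define a map $f$ from the realizations of $\tp(a / B)$ to $\Gamma / \Lambda$ by
\[
 f(\sigma a) = \rho(\sigma) \Lambda \qquad (\sigma \in G).
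\]
It is well defined and $G$-equivariant. Fix a small model $N$, enumerated by $\overline{n}$, with $Ba \subseteq N^{\eq}$. For closed $F \subseteq \Gamma / \Lambda$, the set $\{ \sigma \overline{n} : \sigma \in G, \ \rho(\sigma) \Lambda \in F \}$ is type-definable over $N$, by Fact \ref{Fact_Galois}(i). Its projection $f^{-1}(F)$ is therefore type-definable over $N$ as well. In particular, $f(a')$ depends only on $\tp(a' / N)$.

Let $Z$ be the set of global extensions of $\tp(a / B)$. For $q \in Z$, let $f(q)$ be the value of $f$ on the realizations of $q|_N$. This map is again equivariant. Indeed, if $\sigma \in G$ and $a'$ realizes $q$ over $N \cup \sigma^{-1} N$, then $\sigma a'$ realizes $(\sigma q)|_N$, so $f(\sigma q) = f(\sigma a') = \rho(\sigma) f(q)$.

The space $\Gamma / \Lambda$ is compact Hausdorff and has more than one point. Choose disjoint closed sets $F_0, F_1 \subseteq \Gamma / \Lambda$ with nonempty interiors. By compactness, there is an $N$-definable set $X$ that contains $f^{-1}(F_1)$ and is disjoint from $f^{-1}(F_0)$. Lemma \ref{Lem_Decide} gives $G' \le G$ of finite index and a nonempty $G'$-invariant set $Z' \subseteq Z$ that decides $X$. The closure of $\rho(G')$ is a closed subgroup of finite index in the connected group $\Gamma$, so it equals $\Gamma$. Hence $f(Z')$ is dense in $\Gamma / \Lambda$, and it meets both $F_0$ and $F_1$. Then $Z'$ does not decide $X$, a contradiction. \hfill $\Box$

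\smallskip
Now let $\sigma \in \Aut(\Mon / \acl^{\eq}(A))$, and let $\overline{a}$ be a finite real tuple. By Fact \ref{Fact_Galois}(ii) and repeated use of the Claim, there is an automorphism $\sigma'$ that fixes $\acl^{\eq}(A) \overline{a}$ and satisfies $\rho(\sigma') = \rho(\sigma)$. Then $\sigma \sigma'^{-1}$ lies in the kernel of $\rho$ and agrees with $\sigma$ on $\overline{a}$. So $\sigma$ preserves the Kim--Pillay type over $A$ of $\overline{a}$, and of every imaginary definable from $\overline{a}$. Part (i) and Fact \ref{Fact_Extension} finish the proof.
\end{proof}

\subsection{Dependent Theories Interpreting the Bundle}\label{Subsection_Dependent}

In this subsection, $T$ is a dependent theory that interprets a model of $T_\circ$. We use the notation $K$, $P$, $s$, $t$, $z$ and $\theta$ for the model interpreted in $\Mon$.

\begin{thm}\label{Thm_Rotation}
Let $A$ be any small set containing the parameters of the interpretation. There is an $a \in K$ such that:
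\begin{itemize}
 \item [(i)] some $\kappa \in \Aut(\Mon / Aa)$ satisfies $\theta(m, \kappa m) = \alpha$ for all $m \in P_a$;
 \item [(ii)] for all $m \in P_a$ and $u \in \TT$, there is an $m' \in P_a$ with $\theta(m, m') = u$ that has the same strong type over $Aa$ as $m$.
\end{itemize}
Consequently, strong types and Kim--Pillay types over $Aa$ do not coincide.
\end{thm}

We first show that dependence forces the two translations of the base to be induced, at some point, by automorphisms. Their commutator will be $\kappa$.

\begin{lem}\label{Lem_Field}
There is an $a \in K$ such that $a$, $a + 1$ and $a + \alpha$ have the same type over $A$.
\end{lem}

\begin{proof}
The group of maps $x \mapsto u x + v$ of $K$, with $u \neq 0$, is solvable and hence amenable. So there is a finitely additive probability measure $\mu$ on all subsets of $K$ that is invariant under these maps. Write $d(X, Y) = \mu(X \triangle Y)$. Fix a set $X \subseteq K$ definable in $T$, and let
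\[
 \mathcal{F} = \{ u X + v : u, v \in K, \ u \neq 0 \}.
\]
Since $T$ is dependent, $\mathcal{F}$ has finite VC-dimension, say $k$.

We recall Dudley's argument \cite{Dudley} that $\mathcal{F}$ has no infinite $\epsilon$-separated subfamily, for any $\epsilon > 0$. Take $n \ge 2$ members at pairwise distance $\ge \epsilon$. Choose $r = \lceil 2 \epsilon^{-1} \ln n \rceil$ atoms of the algebra they generate, independently according to $\mu$, and pick a point in each. The probability that some two of the members have the same trace on these points is at most $\binom{n}{2} e^{-\epsilon r} < 1$. By the Sauer--Shelah lemma, $n \le (r + 1)^k$, and this bounds $n$.

We claim that $d(X, X + w) = 0$ for every $w \in K$. Suppose instead that $d(X, X + w) = 3 \epsilon > 0$. Choose distinct $v_0, v_1, \ldots \in K$, and for $i < j$ put $X_{ij} = w^{-1} (v_j - v_i) X$. By invariance of $\mu$,
\[
 d(X_{ij}, X_{ij} + v_j - v_i) = 3 \epsilon.
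\]
Each $X_{ij}$ is at distance $< \epsilon$ from some member of a fixed maximal $\epsilon$-separated subfamily of $\mathcal{F}$, and this subfamily is finite. By Ramsey's theorem, after passing to a subsequence, there is a single $Y \in \mathcal{F}$ with $d(X_{ij}, Y) < \epsilon$ for all $i < j$. Then
\[
 d(Y + v_i, Y + v_j) = d(Y, Y + v_j - v_i) > \epsilon
\]
for all $i < j$. This is an infinite $\epsilon$-separated subfamily of $\mathcal{F}$, which proves the claim.

So the sets $X \triangle (X - 1)$ and $X \triangle (X - \alpha)$ are null for every $A$-definable $X \subseteq K$. No finite number of them covers $K$. By saturation, some $a \in K$ lies outside all of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Rotation}]
Let $a$ be given by Lemma \ref{Lem_Field}. Choose $\sigma, \tau \in \Aut(\Mon / A)$ with $\sigma a = a + 1$ and $\tau a = a + \alpha$. Both induce automorphisms of the interpreted model. So they fix $1$ and $\alpha$, commute with $s$ and $t$, and preserve $\theta$. Hence
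\[
 \kappa = \sigma \tau \sigma^{-1} \tau^{-1}
\]
fixes $Aa$.

Consider the group of permutations of $P_a$ that preserve $\theta$. For $f$ in this group and $m, m' \in P_a$, Lemma \ref{Lem_Theta}(i) gives
\[
 \theta(m, f m) = \theta(m, m') + \theta(m', f m') + \theta(f m', f m) = \theta(m', f m').
\]
Call this common value $\rot(f)$. By additivity of $\theta$, the map $\rot$ is a homomorphism into the abelian group $\TT$, so it vanishes on commutators.

The maps $f = s^{-1} \sigma$ and $g = t^{-1} \tau$ permute $P_a$ and preserve $\theta$. Using \eqref{Eq_Heisenberg} and the fact that $\sigma$ and $\tau$ commute with $s$ and $t$, we obtain
\[
 f g f^{-1} g^{-1} = (s^{-1} t^{-1} s t) (\sigma \tau \sigma^{-1} \tau^{-1}) = z^{-1} \kappa
\]
on $P_a$. Therefore $\rot(\kappa) = \rot(z) = \alpha$, which is (i).

For (ii), let $\sim$ be an $Aa$-definable equivalence relation on $P_a$ with finitely many classes, and let $F$ be a closed neighborhood of $u$. Some power $\kappa^n$, with $n > 0$, fixes each class. The values $\theta(m, \kappa^{nj} m) = n j \alpha$, for $j \in \mathbb{Z}$, are dense in $\TT$. So there is an $x \sim m$ with $\theta(m, x) \in F$. These conditions on $x$ are type-definable by Lemma \ref{Lem_Theta}(iii), and we have just shown that they are finitely satisfiable as $\sim$ and $F$ vary. Any common solution $m'$ is as required.

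Finally, $\theta(x, y) = 0$ is an equivalence relation on $P_a$ that is type-definable over $Aa$ and has at most $2^{\aleph_0}$ classes. So if $u \neq 0$, the elements $m$ and $m'$ in (ii) have different Kim--Pillay types over $Aa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Main}]
Part (i) is Theorem \ref{Thm_Tame}. For (ii), suppose that a weakly VC-minimal theory $T$ interprets $T_\circ$. Then $T$ is dependent. Let $A$ contain the parameters of the interpretation and a real element. By Theorem \ref{Thm_Rotation}, for some $a \in K$ there are two elements of $\Mon^{\eq}$ with the same strong type over $Aa$ and different Kim--Pillay types over $Aa$. This contradicts Theorem \ref{Thm_WVC}(ii).
\end{proof}

The rotation $\kappa$ also limits what can be gained by adding structure to $T_\circ$.

\begin{cor}\label{Cor_Expansions}
Let $T$ be any dependent expansion of $T_\circ$.
\begin{itemize}
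 \item [(i)] For every small $A$, there is an $a \in K$ such that no global type concentrating on $P_a$ is invariant over $\acl^{\eq}(Aa)$. In particular, $T$ does not have definable Skolem functions, even after naming parameters.
 \item [(ii)] No linear order definable in a model of $T$ witnesses the convex orderability of $T_\circ$.
\end{itemize}
\end{cor}

\begin{proof}
(i) Take $a$ as in Theorem \ref{Thm_Rotation}, and take $m, m' \in P_a$ with the same strong type over $Aa$ and $\theta(m, m') = 1/2$. Suppose that $q$ is such an invariant type, and let $x$ realize $q$ over $Aamm'$. Then $mx$ and $m'x$ have the same type, so $\theta(m, x) = \theta(m', x)$. This gives $\theta(m, m') = 0$, a contradiction. An $A$-definable section of $P \to K$ would provide an invariant type, namely the type of its value at $a$.

(ii) Suppose that $<$ is such an order. We may work in $\Mon$ with $<$ defined over $A$, since the bound on the number of convex components of an arc is a first-order statement. Take $a$ and $\kappa$ as in Theorem \ref{Thm_Rotation}, and fix $m \in P_a$. For $w \in P_a$, let $F_w$ be the closure of
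\[
 \{ \theta(m, x) : x \in P_a, \ x \le w \}.
\]
These nonempty compact sets form a chain, so their intersection $F$ is nonempty. Since $\theta(m, \kappa x) = \theta(m, x) + \alpha$, we have $F_{\kappa w} = F_w + \alpha$. Thus $F = F + \alpha$, and so $F = \TT$. It follows that every nonempty initial segment of $P_a$ meets both the arc $\{ x : R(m, x, z m) \}$ and its complement. This arc then has infinitely many convex components, a contradiction.
\end{proof}

In the cell decompositions for o-minimal and C-minimal theories, a one-variable cell comes with a generic type that is invariant over the algebraic closure of its parameters. Corollary \ref{Cor_Expansions}(i) shows that convexly orderable theories have no decomposition with this feature in general, even after passing to a dependent expansion.

\section{Open Questions}

For the properties considered above, the implications are as follows.

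\begin{center}
 \begin{tabular}{c c c c c}
  VC-minimal        & $\rightarrow$ & convexly orderable & $\rightarrow$ & dp-minimal   \\
  $\downarrow$      &               &                    &               & $\downarrow$ \\
  weakly VC-minimal &               & $\longrightarrow$  &               & dependent    \\
 \end{tabular}
\end{center}

By Theorem \ref{Thm_Main}, no property outside the left column implies one inside it, even up to interpretation. It is natural to ask whether Theorem \ref{Thm_WVC} describes the only obstructions.

\textbf{Question.} Suppose that $T$ is convexly orderable, that every $A \subseteq \Mon^{\eq}$ is an extension base, and that Lascar types and strong types agree over every such $A$. Is $T$ interpretable in a VC-minimal theory?

Our argument concerns part (ii) of Theorem \ref{Thm_WVC}. We do not know whether a failure of part (i) can also be made permanent.

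\textbf{Question.} Does every dependent theory have a dependent expansion in which every set is an extension base?

Finally, Corollary \ref{Cor_Expansions} leaves room for a cell decomposition in which some cells have no distinguished generic type.

\textbf{Question.} Do convexly orderable theories have a cell decomposition if circles and unrooted trees are allowed as fibers of cells?

\end{document}
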